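\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cut}{\operatorname{cut}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Monotone sweepouts in higher dimension and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sweepouts of Riemannian $2$-spheres and contractions of Riemannian $2$-discs are known to admit monotone replacements with the same length bound. We extend these theorems to higher dimensions, again with no loss in the bound. If a Riemannian $n$-sphere is swept out by $k$-cycles of volume less than $L$, where $k\geq 3$ and $n-k\neq 2$, then some diffeomorphism from the round sphere takes every parallel $k$-sphere to a sphere of volume less than $L$. Both conditions on the dimensions are necessary. For every $k$, the cycles can be made pairwise disjoint provided that $n-k\neq2$, and this fails in codimension $2$. We also construct monotone contractions of Riemannian $n$-discs for all $n\geq 4$.
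\end{abstract}
\maketitle

\section{Introduction}

This article is about \emph{monotone sweepouts}, that is, families of pairwise disjoint $k$-cycles which fill a Riemannian $n$-sphere. Throughout, $1\leq k<n$ and $q=n-k$, and $\pi$ is the projection to the first $q$ coordinates. The \emph{parallels} of the unit sphere $S^n\subset\R^{n+1}$ are the fibres of $\pi|_{S^n}$. They are round $k$-spheres and points.

\begin{Def}\label{def:sweepout}
A \emph{$k$-sweepout} of $(S^n,g)$ is a triple $(X,F,h)$ of the following kind.
\begin{enumerate}
\item $X$ is a finite $n$-dimensional simplicial complex whose $n$-simplices are oriented so that their sum is a cycle.
\item $F:X\to S^n$ has degree one and is smooth on each simplex.
\item $h:X\to\R^q$ is affine on each simplex and has rank $q$ on each $(n-1)$-simplex.
\end{enumerate}
Its \emph{slices} are the restrictions of $F$ to the fibres of $h$. Its \emph{size} is the largest $k$-volume of a slice, counted with multiplicity. It is \emph{monotone} if $F$ is a smooth triangulation of $S^n$, so that the slices are the fibres of a map $S^n\to\R^q$.
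\end{Def}

For example, a smooth map $S^n\to S^n$ of degree one which has volume less than $L$ on every parallel gives a sweepout of size less than $L$. One takes $X$ to be the boundary of a generic convex polytope close to the round sphere, and $h=\pi$. In general, slices may be singular or disconnected, may have any topology, and may cross each other.

Our first two theorems are the following.

\begin{Thm}\label{thm:sphere}
Let $k\geq3$ and $n-k\neq2$. If $(S^n,g)$ has a $k$-sweepout of size less than $L$, then there is a diffeomorphism from the round sphere to $(S^n,g)$ under which the image of every parallel has volume less than $L$.
\end{Thm}

\begin{Thm}\label{thm:disc}
Let $(D,g)$ be a Riemannian $n$-disc with $n\geq4$. If $\partial D$ has a smooth contraction through maps of $(n-1)$-volume less than $L$, then there is a diffeomorphism from the unit ball to $D$ under which the image of every concentric sphere has volume less than $L$.
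\end{Thm}

Theorem \ref{thm:sphere} is proved in two steps. We first make the slices disjoint, and then turn them into parallels. The third theorem gives the exact range of each step.

\begin{Thm}\label{thm:steps}
Fix $n\geq3$ and $1\leq k<n$, and consider the following statements, each asserted for all metrics $g$ on $S^n$ and all $L$.
\begin{enumerate}
\item[(a)] If there is a $k$-sweepout of size less than $L$, then there is a monotone one.
\item[(b)] If there is a monotone $k$-sweepout of size less than $L$, then the conclusion of Theorem \ref{thm:sphere} holds.
\end{enumerate}
Statement (a) is true if and only if $n-k\neq2$. Statement (b) is true if and only if $k\geq3$.
\end{Thm}

In particular, Theorem \ref{thm:sphere} is false for every other pair $(n,k)$ with $n\geq 3$. When $k\geq3$ and $n-k=2$, it fails even for sweepouts by maps of $k$-spheres. When $k\leq2$, our examples use slices of other topological types, and we make no claim about sweepouts by single closed curves or $2$-spheres.

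\subsection*{Background and related work}

The model for Theorems \ref{thm:sphere} and \ref{thm:disc} is the work of E.~Chambers, G.~Chambers, de Mesmay, Ophelders and Rotman \cite{CCMOR}, who proved them for families of closed curves in dimension $2$. Their theorem on discs settled a conjecture of Chambers and Rotman \cite{CR}. Their theorem on spheres builds on the simple sweepouts of Chambers and Liokumovich \cite{CL1}. These arguments cut and paste curves along minimizing geodesics, and are special to surfaces.

The closest result in higher dimensions is also due to Chambers and Liokumovich \cite{CL2}. They replace a sweepout by hypersurfaces with the level sets of a Morse function. This is essentially the case $q=1$ of statement (a), which we reprove in the discrete form that we need. Their theorem does not control the topology of the level sets, and its proof relies on the order of the real line.

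The infimal size of a sweepout is a min-max width in the sense of Almgren \cite{Alm}. The infimal size of a monotone sweepout is a waist in the sense of Gromov \cite{Gro}; see also Guth \cite{Guth}. The first is clearly at most the second. Theorem \ref{thm:steps} says that they agree on all Riemannian spheres precisely when the codimension is not $2$.

We borrow several ideas. White \cite{White} showed that, for maps with domain of dimension at least $3$, minimizing volume in a homotopy class reduces to a homological problem. We use his argument with the Hurewicz theorem in Proposition \ref{Prop:disjoint}, but apply it in the directions transverse to the slices. Pushing to a skeleton is due to Federer and Fleming \cite{FF}. The corrugations in Lemma \ref{Lem:straighten} come from convex integration \cite{PDR}, and the uncrossing argument for $q=1$ is that of Bienstock and Seymour \cite{BS}. Moving a polyhedron by shears is a trick of Klee \cite{Klee}, which we combine with McShane's extension formula \cite{McS}.

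\section{Preliminaries}\label{sec:prelim}

A \emph{generic} choice is one made outside a set of measure zero, and PL means piecewise affine with finitely many pieces.

We begin by moving the problem to a cube. Write $S^n=\R^n\cup\{\infty\}$. For every $\epsilon>0$ there is a smooth $(1+\epsilon)$-Lipschitz self-map $\Theta$ of $(S^n,g)$, radial about $\infty$, which collapses a small ball to $\infty$ and is a $C^1$ limit of diffeomorphisms. For small $\epsilon$, a given sweepout of size less than $L$ still has size less than $L$ for the tensor $\Theta^*g$. Conversely, composing with a diffeomorphism close to $\Theta$ converts a strict bound for $\Theta^*g$ into the same bound for $g$.

We may therefore assume that $g$ is a smooth positive semidefinite tensor on $\R^n$, supported in the interior of a cube $Q=[-R,R]^n$. We subdivide $X$ and discard the simplices which map near $\infty$. Then $F$ takes values in $\R^n$, sends the boundary of the chain $X$ outside $Q$, and has degree one over $Q$.

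We will also measure volume with \emph{rectilinear integrands}
\[
A=\sum_{|I|=k}a_I(x)\,|dx_I|,
\]
where the $a_I\geq0$ are continuous and supported in the interior of $Q$. The tensor $g$ gives such an integrand $A_g$, whose coefficients are the $g$-norms of the coordinate $k$-vectors. We have $A_g\geq \mathrm{vol}_g$, with equality on coordinate $k$-planes.

For either kind of volume, a strict bound on the size survives
\begin{enumerate}
\item[(i)] a change of $F$ which is small in the Lipschitz norm, and
\item[(ii)] a small change of the affine maps $h|_\sigma$ on the $n$-simplices $\sigma$, if $F$ is PL.
\end{enumerate}
For (ii), note that the convex sets $\sigma\cap h^{-1}(y)$ vary upper semicontinuously. Moreover, at almost every point of such a set, all affine pieces of $F$ have the same derivative along it. Thus the volume is upper semicontinuous in $(h,y)$.

After subdividing and perturbing, we may consequently assume that the sweepout is \emph{regular}. This means that $F$ is affine and injective on each $n$-simplex $\sigma$, and that the affine map $h\circ(F|_\sigma)^{-1}$ is injective on every coordinate $q$-plane. A PL map $u:Q\to\R^q$ is called regular if $(Q,\mathrm{id},u)$ satisfies these conditions and Definition \ref{def:sweepout}(3) for some triangulation. Its size is the largest volume of a fibre.

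Our first goal is to pass from $g$ to a rectilinear integrand without any loss.

\begin{Lem}\label{Lem:straighten}
For each $k$-plane $\Pi\subset\R^n$ there is a constant $C$ with the following property. Let $E$ be a compact subset of an open set $O$, and let $\epsilon>0$. Then there is a $C$-bi-Lipschitz diffeomorphism $\chi$, supported in $O$, such that $d\chi_x(\Pi)$ is a coordinate plane for all $x\in E$ outside a set which meets each translate of $\Pi$ in volume less than $\epsilon$.
\end{Lem}

\begin{proof}
After permuting coordinates, $\Pi$ is the common kernel of forms $\omega_i=x_i-\sum_{l>q}m_{il}x_l$, $1\leq i\leq q$. We induct first on the number of variables which occur in these forms, and then on the number of nonzero $m_{il}$. If all $m_{il}$ vanish, take $\chi=\mathrm{id}$.

Otherwise, say $m_{1l}\neq0$. Put
\[
b=x_1+m_{1l}x_l,\qquad a=e_1-\frac1{2m_{1l}}\Big(e_l+\sum_i m_{il}e_i\Big).
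\]
Then $b|_\Pi\neq0$, $b(a)=0$, $\omega_1(a)=1$, and $\omega_i(a)=0$ for $i>1$. The shears $x\mapsto x\pm b(x)a$ take $\Pi$ to the planes $\Pi_\pm$ defined by $\omega_1\mp b,\omega_2,\dots,\omega_q$. The variable $x_1$ disappears for $\Pi_+$, and the coefficient $m_{1l}$ disappears for $\Pi_-$. Hence the lemma holds for both planes.

Let $s$ be a smooth periodic function with $|s'|\leq1$, such that $s'=\pm1$ on two intervals which nearly fill a period. Let $\zeta$ be a cutoff function supported in $O$ and equal to $1$ near $E$. For small $\lambda$, the map
\[
\chi_1(x)=x+\lambda\,\zeta(x)\,s\big(b(x)/\lambda\big)\,a
\]
is a diffeomorphism whose bi-Lipschitz constant depends only on $a$ and $b$. Let $E_\pm$ be the parts of $E$ corresponding to the two intervals. On them, $d\chi_1(\Pi)=\Pi_\pm$. The rest of $E$ meets each translate of $\Pi$ in small volume, because $b|_\Pi\neq0$.

Now apply the lemma to $\chi_1(E_\pm)$, in disjoint open subsets of $O$, and compose. The part of a translate of $\Pi$ in $E_\pm$ is carried into at most $N(\lambda)$ translates of $\Pi_\pm$, so a sufficiently small tolerance in this application gives the result.
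\end{proof}

\begin{Prop}\label{Prop:rectilinear}
Suppose that there is a sweepout of size less than $L$ for $g$. Then there is a diffeomorphism $\chi$, supported in the interior of $Q$, and a regular sweepout of size less than $L$ for $A_{\chi_*g}$. If the first sweepout is monotone, then the second can be taken to be a regular map $Q\to\R^q$.
\end{Prop}

\begin{proof}
We may assume that the sweepout is regular. The slices of each $n$-simplex of $X$ are mapped into translates of one $k$-plane. Let $C$ serve in Lemma \ref{Lem:straighten} for all of these planes, and fix $\epsilon>0$. Subdivide $X$ until any $q$ slices of simplices have images of total Euclidean volume less than $\epsilon$. This does not affect $C$.

Since the images of different simplices may overlap, we first separate their slices. For each $n$-simplex $\sigma$, choose a cutoff function $\zeta_\sigma$ supported in its interior. We arrange that, in every slice, the part on which the cutoff differs from $1$ has Euclidean volume less than $\epsilon$. Choose also a smooth map $\theta_\sigma:\R^q\to\R^q$ which moves points by at most $\lambda$ and is locally constant outside a thin neighbourhood $W_\sigma$ of the walls of a cubical grid. By translating the grids generically, we ensure that no point of $h(X)$ lies in more than $q$ of the sets $W_\sigma$. On $\sigma$, define
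\[
F'=F+\zeta_\sigma\cdot r_\sigma(\theta_\sigma\circ h-h),
\]
where $r_\sigma$ is a right inverse of the differential of $h\circ(F|_\sigma)^{-1}$.

Along slices, $F'$ and $F$ differ by $O(\lambda)$ in the $C^1$ norm. For small $\lambda$, every slice of $F'$ lies in one fixed finite union $Z$ of $k$-planes, apart from a piece of Euclidean volume less than $3\epsilon$. Remove from $Z\cap\operatorname{supp}g$ a set of very small volume, so that what remains is a disjoint union of compact subsets of single planes. Apply Lemma \ref{Lem:straighten} in disjoint neighbourhoods of these sets.

We obtain a $C$-bi-Lipschitz $\chi$ which makes every slice of $F'$ tangent to coordinate planes over $\operatorname{supp}g$, apart from a piece of Euclidean volume less than $4\epsilon$. Therefore the size of $(X,\chi\circ F',h)$ for $A_{\chi_*g}$ exceeds the original size by at most $C'\epsilon+O(\lambda)$, where $C'$ depends only on $C$ and $g$. A perturbation makes this sweepout regular.

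In the monotone case no separation is needed. The PL approximation of $F$ can be chosen to be an embedding. We apply Lemma \ref{Lem:straighten} directly to the sets $F(\{\zeta_\sigma=1\})$, approximate $\chi\circ F$ by a PL embedding, and compose its inverse with $h$.
\end{proof}

Now fix a rectilinear integrand. Divide $Q$ by the grid $\delta\Z^n$, where $R/\delta$ is a large integer, and let $Y$ be the $q$-skeleton of this grid. On a $q$-cell $\alpha$ of $Y$, the coordinates $x_I$ are constant for exactly one $I$ with $|I|=k$. We give $\alpha$ the \emph{weight}
\[
w(\alpha)=\delta^k\max\{a_I(x):\operatorname{dist}_\infty(x,\alpha)\leq\delta\}=O(\delta^k).
\]
From now on, \emph{boundedly many} refers to a bound which is independent of $\delta$ and of the point $y\in\R^q$ under consideration. The next two lemmas pass from volumes to weighted intersection numbers with $Y$, and back.

\begin{Lem}\label{Lem:count}
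Let $(X,F,h)$ be regular and of size less than $L$. There is $L'<L$ such that the following holds for all small $\delta$. Triangulate $F^{-1}(Q)$, refining both $X$ and the preimages of the cells of the grid, with boundedly many simplices over each cube. Let $h'$ be obtained by a sufficiently small generic perturbation of the values of $h$ at the vertices. Then, for every $y$:
\begin{enumerate}
\item only boundedly many simplices $\beta$ of dimension less than $q$ have $y\in h'(\beta)$;
\item the $q$-simplices $\beta\subset F^{-1}(Y)$ with $y\in h'(\beta)$ have total weight at most $L'$, where $\beta$ has the weight of the $q$-cell containing $F(\beta)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Each simplex meets boundedly many others. By general position, the images of $q+1$ disjoint simplices of dimension less than $q$ have no common point. This gives (1).

Let $\sigma$ be an $n$-simplex of $X$, and let $T$ be a $q$-plane of the grid. The map $h$ is affine and injective on the convex set $\sigma\cap F^{-1}(T)$, so $h'$ is injective there too. Thus $h'=y$ has at most one solution in this set. It has one only if $T$ meets the convex set $F(\sigma\cap h^{-1}(B_\delta(y)))$. The total weight of the solutions, each counted once, is therefore at most an upper Riemann sum for the volume of the slice. By upper semicontinuity, this is at most the size plus $o(1)$, uniformly in $y$. A solution is counted more than once in (2) only if it lies on a simplex of lower dimension. By (1), this adds $O(\delta^k)$.
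\end{proof}

Let $f:Q\to\R^q$ be PL, and let $\alpha$ be a $q$-cell. Call $x\in\alpha$ \emph{simple} if there is $c>0$ such that $|f(x')-f(x'')|\geq c|x'-x''|$ whenever $x',x''$ are near $x$ and $x'-x''$ is parallel to $\alpha$. If all points of $\alpha\cap f^{-1}(y)$ are simple, let $m_f(\alpha,y)$ be their number. Otherwise, let $m_f(\alpha,y)$ be the number of affine maps needed to describe $f$ on a neighbourhood of this set in $Q$.

A \emph{staircase} is a map $\Phi(x)=(\theta(x_1),\dots,\theta(x_n))$, where $\theta$ is an increasing PL homeomorphism of $\R$ which fixes $\delta\Z$ and all points outside $[-R,R]$.

\begin{Lem}\label{Lem:squeeze}
Suppose that $\sum_\alpha w(\alpha)m_f(\alpha,y)\leq L''<L$ for all $y$. Then, for every sufficiently small generic linear map $B:\R^n\to\R^q$, there is a staircase $\Phi$ such that $(f+B)\circ\Phi^{-1}$ is regular and has size less than $L$.
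\end{Lem}

\begin{proof}
For generic $B$, each affine piece of $f'=f+B$ is injective on coordinate $q$-planes and has rank $q$ on the walls between pieces. So $f'\circ\Phi^{-1}$ is regular for every staircase $\Phi$, with respect to a generic triangulation of its pieces.

Fix $y_0$. If $y$ is near $y_0$, and if $B$ and $s>0$ are small, then the solutions of $f'=y$ within distance $s$ of $\alpha$ are close to $\alpha\cap f^{-1}(y_0)$. Each $q$-plane parallel to $\alpha$ then contains at most $m_f(\alpha,y_0)$ of them. By compactness, finitely many $y_0$ account for all $y$, so $B$ and $s$ can be chosen uniformly.

Choose $\theta$ with $\theta'\leq\delta/s$ on $[-R,R]$, and with $\theta'\leq\eta$ there outside the $s$-neighbourhood of $\delta\Z$. By the area formula, the volume of $\Phi(f'^{-1}(y))$ is
\[
\sum_I\int_{\R^k}\ \sum_{f'(x)=y,\ x_I=\xi}a_I(\Phi(x))\ \prod_{i\in I}\theta'(\xi_i)\,d\xi .
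\]
The cube of radius $s$ about a lattice point has measure at most $(1+\eta)^k\delta^k$ for $\prod\theta'(\xi_i)\,d\xi$, if we take $\theta'$ to be periodic on $[-R,R]$. These cubes therefore contribute at most $(1+\eta)^kL''$. The remaining $\xi$ contribute at most a constant times $\eta(\delta/s)^{k-1}$, since the fibres of $f'$ have uniformly bounded Euclidean volume. Now take $\eta$ small.
\end{proof}

\section{Proof of Theorems \ref{thm:sphere} and \ref{thm:disc}}

We continue with a fixed rectilinear integrand, and first make the slices disjoint.

\begin{Prop}\label{Prop:disjoint}
Let $q\neq2$. If there is a regular sweepout of size less than $L$, then there is a regular map $u:Q\to\R^q$ of size less than $L$.
\end{Prop}

\begin{proof}
After a generic translation, $F$ is transverse to the cells of all our grids. Take $h'$ from Lemma \ref{Lem:count}. For an oriented cell $\alpha$ of $Y$, the preimage $F^{-1}(\alpha)$ is an integral chain of the same dimension. Let $c(\alpha)$ be its image under $h'$, a polyhedral chain in $\R^q$ made of boundedly many simplices. Then $\partial c=c\partial$. For a vertex $v$, the coefficients of $c(v)$ add up to $1$, since $F$ has degree one.

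We will construct a map $f:Y\to\R^q$ with boundedly many affine pieces on each cell, and extend it as follows. For $x$ near $Y$, let $d_i=\operatorname{dist}(x_i,\delta\Z)$, and let $t$ be the $(q+1)$st largest of the $d_i$. Move each $x_i$ towards $\delta\Z$ until its distance is $\max(0,\min(d_i,2(d_i-t)))$. This defines a PL retraction of $\{t\leq\delta/4\}$ onto $Y$, which is the orthogonal projection near every interior point of a $q$-cell. Compose $f$ with this retraction, and extend the result to a PL map on $Q$. Every $m_f(\alpha,y)$ is then bounded. By Lemma \ref{Lem:squeeze}, it suffices to arrange that
\begin{equation}\label{eq:goal}
\sum_\alpha w(\alpha)m_f(\alpha,y)\leq L'+O(\delta^k)\qquad\text{for all }y.
\end{equation}

\medskip\noindent{\bf Case (i): $q=1$.}
For a set $A$ of vertices, let $\cut(A)$ be the total weight of the edges with exactly one end in $A$. Let $A_y$ be the set of vertices $v$ for which the part of $c(v)$ in $(-\infty,y)$ has positive total coefficient. If an edge $\alpha$ has exactly one end in $A_y$, then $y$ lies in the support of $c(\alpha)$. Hence $\cut(A_y)\leq L'$. Letting $y$ increase, we obtain a sequence $A_0,\dots,A_N$, running from the empty set to the set of all vertices, with
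\[
\cut(A_i)\leq L',\qquad |A_i\setminus A_{i-1}|\leq1.
\]

Among all such sequences with this $N$, choose one which minimizes $\sum\cut(A_i)$, and then $\sum|A_i|$. We have $\cut(A_{i-1}\cup A_i)\geq\cut(A_i)$, since $A_i$ could be replaced by the union. The function $\cut$ is submodular, so $\cut(A_{i-1}\cap A_i)\leq\cut(A_{i-1})$. Since $A_{i-1}$ could be replaced by the intersection, minimality gives $A_{i-1}\subset A_i$.

Thus the vertices can be ordered $v_1,v_2,\dots$ so that every initial segment has cut at most $L'$. Put $f(v_i)=i$ and extend linearly over the edges. Then \eqref{eq:goal} holds.

\medskip\noindent{\bf Case (ii): $q\geq3$.}
Choose a generic point $p_\alpha\in\R^q$ for each cell $\alpha$ of $Y$. The points \emph{attached} to $\alpha$ are the $h'$-images of the vertices in $F^{-1}(\alpha)$, together with the $p_\gamma$ for $\gamma\subset\alpha$. There are boundedly many of them, and disjoint cells have disjoint sets of attached points.

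Define $f_0$ on the $(q-1)$-skeleton by sending the centre of each cell $\alpha$ to $p_\alpha$ and coning. By induction on dimension, define
\[
z_\alpha=c(\alpha)-f_0(\alpha)-J(\partial\alpha),\qquad J(\alpha)=p_\alpha*z_\alpha,
\]
where $*$ denotes the cone. Each $z_\alpha$ is a reduced cycle, so $\partial J(\alpha)=z_\alpha$.

Put $f=f_0$ on the $(q-2)$-skeleton. If $\dim\alpha=q-1$, then $z_\alpha$ is a sum of boundedly many boundaries of $q$-simplices with vertex $p_\alpha$. Define $f$ on $\alpha$ by inserting these spheres into $f_0$ at the centre of $\alpha$. As a chain, $f(\alpha)=c(\alpha)-J(\partial\alpha)$. It follows that $f(\partial\alpha)=\partial c(\alpha)$ for every $q$-cell $\alpha$.

Fix a $q$-cell $\alpha$. The hyperplanes spanned by its attached points divide the convex hull of these points into convex chambers. Let $H_\alpha$ be the $(q-1)$-skeleton of this decomposition. It contains the image of $\partial\alpha$, and $c(\alpha)=\sum n_CC$ is a combination of chambers.

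The complex $H_\alpha$ is $(q-2)$-connected. Since $q\geq3$, the Hurewicz theorem shows that $f|_{\partial\alpha}$ is homotopic in $H_\alpha$ to $\sum n_C\,\partial C$. So $f$ has a PL extension to $\alpha$ which maps $|n_C|$ disjoint balls homeomorphically onto each chamber $C$, and maps the rest of $\alpha$ into $H_\alpha$. This can be done with boundedly many pieces. Indeed, $f|_{\partial\alpha}$ is simplicial for triangulations of $\partial\alpha$ and of the chambers with boundedly many simplices. These data have finitely many isomorphism types, and we choose one extension for each type.

By general position, $q+1$ disjoint cells have no point common to their sets $H_\alpha$. Hence each $y$ lies in $H_\alpha$ for only boundedly many $\alpha$, and these cells contribute $O(\delta^k)$ to \eqref{eq:goal}. For any other cell, all points of $\alpha\cap f^{-1}(y)$ are simple. Their number is the absolute value of the coefficient of $c(\alpha)$ at $y$. This is at most the number of $q$-simplices $\beta\subset F^{-1}(\alpha)$ with $y\in h'(\beta)$. Lemma \ref{Lem:count} now gives \eqref{eq:goal}.
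\end{proof}

Next we turn the components of $u$, one at a time, into coordinates of a homeomorphism. Consider the PL homeomorphisms of $\R^n$ for which the convex hull of the differentials consists of invertible matrices, and let $\mathcal G$ be the group which they generate. It contains staircases and PL shears $x_j\mapsto x_j+G((x_i)_{i\neq j})$. It is also stable under PL perturbations with small Lipschitz constant.

\begin{Prop}\label{Prop:standard}
Let $k\geq3$. If there is a regular map $Q\to\R^q$ of size less than $L$, then there is one of the form $\pi\circ\psi$ with $\psi\in\mathcal G$.
\end{Prop}

\begin{proof}
Let $1\leq j\leq q$. Suppose that $u$ is regular and of size less than $L$, and that $u_i=\psi_i$ for $i<j$, where $\psi\in\mathcal G$. We will achieve the same with $j$ replaced by $j+1$.

Apply Lemma \ref{Lem:count} to $(Q,\mathrm{id},u)$, using a triangulation on whose simplices $\psi$ is affine. Perturb the values of $\psi_1,\dots,\psi_n,u_j,\dots,u_q$ at its vertices independently and generically, keeping $u_i=\psi_i$ for $i<j$. We retain the names $\psi$ and $u$. Put
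\[
P=(\psi_i)_{i\neq j}:\R^n\to\R^{n-1},\qquad \hat u=(u_i)_{i\neq j}:Q\to\R^{q-1}.
\]
In this proof, $\alpha$ and $\beta$ denote $q$-simplices of $Y$. The map $P$ is injective on each of them. Call $(\alpha,\beta)$ a \emph{crossing pair} if $P$ is not injective on $\alpha\cup\beta$, and in that case let $\Sigma_{\alpha\beta}=\alpha\cap P^{-1}(P(\beta))$. This set is convex. By general position,
\[
\dim\Sigma_{\alpha\beta}\leq 2q-(n-1)=q+1-k\leq q-2 .
\]

\medskip\noindent{\bf Claim.} \emph{Each $\hat y\in\R^{q-1}$ lies in $\hat u(\Sigma_{\alpha\beta})$ for only boundedly many crossing pairs.}

\medskip
Each simplex meets boundedly many others. From any sufficiently large family of pairs we can therefore select $q$ pairs in succession, each of one of two types. In the first type, the two simplices meet, and both are disjoint from all earlier simplices. In the second type, they are disjoint, and one of them is disjoint from all earlier simplices.

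We show that, generically, each selected pair lowers the dimension of the intersection of the convex sets $\hat u(\Sigma_{\alpha\beta})$. After $q$ pairs the intersection is then empty, which proves the claim. By Fubini's theorem, it is enough to fix $\hat y$ and the values on the earlier simplices, and to show that $\hat y\notin\hat u(\Sigma_{\alpha\beta})$ for almost all remaining values.

For a pair of the first type, add a common vector to all values on $\alpha\cup\beta$. This translates $\hat u(\Sigma_{\alpha\beta})$ by an arbitrary vector, and this set has measure zero.

For a pair of the second type, let
\[
\alpha'=\alpha\cap\hat u^{-1}(\hat y),\qquad \beta'=\{x\in\beta:\psi_i(x)=\hat y_i\text{ for }i<j\}.
\]
These sets have dimensions at most $1$ and $q-j+1$. If $\hat y\in\hat u(\Sigma_{\alpha\beta})$, then their images under $(\psi_{j+1},\dots,\psi_n)$ meet in $\R^{n-j}$. Since $k\geq3$, we have $1+(q-j+1)<n-j$. Almost every translation of these coordinates on the new simplex therefore separates the images, and it changes neither $\alpha'$ nor $\beta'$. The claim follows.

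\medskip
Let $v=u_j-\psi_j$. For a large number $\Lambda$, define functions on $\R^{n-1}$ by
\[
G_\beta(p)=\max_{z\in\beta}\big(v(z)-\Lambda|p-P(z)|_\infty\big),\qquad G=\max_\beta G_\beta .
\]
Each $G_\beta$ is PL, and the number of its pieces is bounded in terms of $n$. Let $f$ be the map obtained from $u$ by replacing $u_j$ with $\psi_j+G\circ P$. Its first $j$ components are those of $S\circ\psi$, where $S$ is a shear. We check that $f$ satisfies \eqref{eq:goal}.

If $(\alpha,\beta)$ is not a crossing pair, then $P$ is bi-Lipschitz on $\alpha\cup\beta$. So, for large $\Lambda$ and $x\in\alpha$, we have $G_\beta(P(x))\leq v(x)$, with equality exactly when $x\in\beta$. For a crossing pair, the compact sets
\[
N_{\alpha\beta}=\{x\in\alpha:G_\beta(P(x))\geq v(x)\}
\]
decrease as $\Lambda\to\infty$ to a subset of $\Sigma_{\alpha\beta}$. Fix $\Lambda$ so large that the claim holds with $N_{\alpha\beta}$ in place of $\Sigma_{\alpha\beta}$.

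Given $y$, let $\hat y=(y_i)_{i\neq j}$. Call $\alpha$ \emph{exceptional} if $y\in u(\partial\alpha)$, or if $\hat y\in\hat u(N_{\alpha\beta})$ for some crossing pair $(\alpha,\beta)$. There are boundedly many exceptional simplices.

Let $x\in\alpha\cap f^{-1}(y)$. If $G_\beta(P(x))=G(P(x))$, then either $\beta$ meets $\alpha$, or $(\alpha,\beta)$ is one of the boundedly many crossing pairs with $\hat y\in\hat u(N_{\alpha\beta})$. Hence $m_f$ is bounded on every cell, and the cells which contain exceptional simplices contribute $O(\delta^k)$.

If $\alpha$ is not exceptional, then $u(x)=y$, the point $x$ is interior to $\alpha$, and $G=G_\alpha$ near $P(x)$. For $p$ near $P(x)$, the maximum defining $G_\alpha(p)$ is attained only near $x$. Thus, near $x$, the derivative of $f$ in directions parallel to $\alpha$ equals that of $u|_\alpha$, and $x$ is simple. Lemma \ref{Lem:count} now gives \eqref{eq:goal}.

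By Lemma \ref{Lem:squeeze}, some map $(f+B)\circ\Phi^{-1}$ is regular and has size less than $L$. Its first $j$ components are those of $(S\circ\psi+(B,0))\circ\Phi^{-1}$, which lies in $\mathcal G$ when $B$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
We prove statement (a) of Theorem \ref{thm:steps} for $q\neq2$, and statement (b) for $k\geq3$. Together they give the theorem. In both cases we reduce to a cube and apply Proposition \ref{Prop:rectilinear}. After changing coordinates by $\chi$, we may work with $A_g$, which dominates the volume of $g$.

For (a), Proposition \ref{Prop:disjoint} gives a regular map on $Q$ of size less than $L$. Extend its triangulation to a smooth triangulation of $S^n$, extend the map, and perturb it generically. As $g$ vanishes outside $Q$, this is the required monotone sweepout.

For (b), take $\psi$ from Proposition \ref{Prop:standard}, and let $\varphi=\psi^{-1}$. The images under $\varphi$ of the planes $\pi^{-1}(y)\subset\R^n$ have volume less than $L$. The map $\varphi$ is locally affine outside finitely many hyperplanes. By (ii) of Section \ref{sec:prelim}, we may precompose it with a linear map close to the identity, so that these hyperplanes are transverse to the planes $\pi^{-1}(y)$.

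Convolution with a symmetric mollifier of radius $s$ turns each generator of $\mathcal G$ into a diffeomorphism. Composing these diffeomorphisms and their inverses, we approximate $\varphi$ by uniformly Lipschitz diffeomorphisms $\varphi_s$, which agree with $\varphi$ outside an $O(s)$-neighbourhood of the hyperplanes. For small $s$, the volume bound therefore holds for $\varphi_s$.

Rescale the domain so that $\varphi_s^{-1}(Q)$ lies in the ball of radius $1/2$. Embed this ball in the round sphere by $x\mapsto(x,\sqrt{1-|x|^2})$, which commutes with $\pi$. By the disc theorem of differential topology, the restriction of $\varphi_s$ to this ball extends to a diffeomorphism of $S^n$. Since $g$ vanishes outside $Q$, this diffeomorphism takes every parallel to a set of volume less than $L$.
\end{proof}

The proof for discs is similar, except that the boundary must remain a slice.

\begin{proof}[Proof of Theorem \ref{thm:disc}]
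Here $q=1$. Identify the complement of a boundary point $\infty$ of $D$ with $\mathbb H=\{x_1\geq0\}$ by a M\"obius map. As in Section \ref{sec:prelim}, we may assume that $g$ has compact support in $\mathbb H$. We may also assume that the contraction ends at $\infty$. Translate it slightly into the interior of $\mathbb H$, and precede it by horizontal hyperplanes.

Now pull back by $x\mapsto(\kappa(x_1),x_2,\dots,x_n)$, where $\kappa=0$ on $(-\infty,1]$, and $\kappa$ maps $(1,\infty)$ diffeomorphically onto $(0,\infty)$. On $\mathbb H$ this map is a $C^1$ limit of diffeomorphisms. We may therefore assume that, on $\{x_1\leq1\}$, volume is given by an integrand $a(x_2,\dots,x_n)|dx_2\cdots dx_n|$. We may also assume that the contraction begins with the hyperplanes $\{x_1=t\}$, $-1\leq t\leq1$, and afterwards stays in $\{x_1\geq1\}$.

Let $Q=[0,2R]\times[-R,R]^{n-1}$ with $R$ large. The proof of Proposition \ref{Prop:rectilinear} applies with $\chi$ supported in $\{x_1>1\}$, because the integrand is already rectilinear elsewhere. Define the sets $A_y$ as in Case (i) of Proposition \ref{Prop:disjoint}, and let $A_*$ be the set of vertices on $\partial\mathbb H$.

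For a suitable $y_0$, the set $A_{y_0}$ lies in $\{x_1<3/4\}$, and $A_y\supset A_*$ for all $y\geq y_0$. In this region horizontal edges have weight zero, and the edges of each vertical column have equal weights. So we can pass from $A_*$ to $A_{y_0}$ by adding vertices in order of height, with cut at most $\cut(A_{y_0})$. The uncrossing argument now orders the vertices outside $A_*$ so that $\cut(A_*\cup\{v_1,\dots,v_i\})\leq L'$ for all $i\geq0$.

Since $n\geq4$, a generic linear map $P:\R^n\to\R^{n-1}$ embeds the graph $Y$. Choose a smooth positive function $G$ on $\R^{n-1}$ which equals $i$ near $P(v_i)$ and equals $1/2$ near $P(A_*)$. Near the rest of the image of each edge, let $G$ be a monotone function of one linear coordinate, with unimodal derivative. Let $\kappa_0$ be smooth and nondecreasing, with $\kappa_0(0)=0$ and $\kappa_0=1$ on $[\delta/2,\infty)$. For small $\epsilon>0$, put
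\[
f(x)=\epsilon x_1+\kappa_0(x_1)\,G(P(x)).
\]
Along each fibre of $P$ in $\mathbb H$, the function $f$ increases from $0$ to $\infty$ with positive derivative. Thus $(f,P)$ is a diffeomorphism of $\mathbb H$.

Consider a segment which is parallel and close to an edge of positive weight. The equation $f=y$ has at most three isolated solutions on it. Suppose that $y$ is not within $1/4$ of the label $i$ of an end $v_i$ of the edge. Then there is at most one solution, and there is one only if the edge has exactly one end in $A_*\cup\{v_i:i<y\}$. The weighted count is therefore at most $L'+O(\delta^{n-1})$.

The computation in Lemma \ref{Lem:squeeze}, with a smooth $\theta$, gives a diffeomorphism of $\mathbb H$ which takes all levels of $f$ to hypersurfaces of volume less than $L$. Composing it with $(f,P)^{-1}$, we obtain one which does the same for all horizontal hyperplanes. Restrict it to a half-ball whose image contains the support of $g$. Identify this half-ball with a neighbourhood of a boundary point of the unit ball, so that horizontal hyperplanes correspond to concentric spheres. The disc theorem for half-balls extends the result to the required diffeomorphism.
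\end{proof}

\section{Proof of Theorem \ref{thm:steps}}

It remains to give counter-examples to (a) when $q=2$, and to (b) when $k\leq2$. The first uses a variant of Almgren's filling argument \cite{Alm}. Write $x=(x',x'')\in\R^2\times\R^k$.

\begin{Lem}\label{Lem:peak}
Given $C$ and $\epsilon>0$, the following holds for all large $K$. Let $h:[0,K]^2\times[0,1]^k\to\R^2$ be the restriction of a monotone sweepout to a coordinate box, and suppose that its fibres have Euclidean volume at most $C$. Then some fibre meets $[0,K]^2\times\{\xi\}$ for all $\xi$ outside a set of measure at most $\epsilon$.
\end{Lem}

\begin{proof}
Suppose not. We work with chains modulo the boundary of the box. If a fibre $z$ misses $[0,K]^2\times\{\xi\}$, push it radially away from $\xi$ in the second factor. This gives a filling of volume at most $C(n)\int_z|x''-\xi|^{1-k}$. Averaging over a set of $\xi$ of measure $\epsilon$, we find for every fibre a filling whose volume is bounded independently of $K$.

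Rescale the box to the unit cube. This divides all $(k+1)$-volumes by at least $K$. Triangulate a large square containing the image of $h$, and write $z(\tau)$ for the oriented preimage of a simplex $\tau$. We take the triangulation so fine that $z(\tau)$ has volume less than $1/K$ for all edges and triangles.

For a vertex $v$, let $c(v)$ be the above filling of $z(v)$. For an edge $e$, the cycle $z(e)-c(\partial e)$ has volume $O(1/K)$, and so has a filling $c(e)$ of volume $O(1/K)$ by \cite{FF}. We take $c=0$ on the boundary of the square. For a triangle $t$, the $n$-cycle $z(t)-c(\partial t)$ has volume $O(1/K)<1$, and hence vanishes. Summing over $t$ shows that the fundamental cycle of the cube vanishes, which is absurd.
\end{proof}

\begin{Prop}
Statement (a) is false whenever $n-k=2$.
\end{Prop}

\begin{proof}
Take an unknotted polyhedral torus $T\subset\R^3\subset\R^n$, with meridian $a_1$ and longitude $a_2$. Span $a_i$ by two polyhedral discs $b_i$ and $d_i$, so that the interiors of the four discs are disjoint from each other and from $T$. Let $\Gamma$ be the union of $T$ and the four discs. We arrange that $d_i$ and $b_i$ contain, in the interiors of their faces, squares $\Delta_i$ and $\Delta_i'$ parallel to the $x'$-plane. Fix a smaller square $\Sigma_i$ in the interior of $\Delta_i$.

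For a large number $H$, define a weight $w$ on $\Gamma$. It equals $1$ on $T\cup b_1\cup b_2$. On the interior of $d_i$ it is smooth, lies between $2$ and $H$, equals $H$ on $\Sigma_i$, and equals $2$ outside a fixed compact subset of the interior of $\Delta_i$.

\medskip\noindent{\bf The metric.}
Let $r$ be small. Let $\xi$ be a random vector whose density is a product of standard bump functions, positive exactly on $(-r,r)^n$, and let $\mu$ be the density of $\xi''$. For a $k$-dimensional set $z$, put
\[
N_\xi(z)=\sum_{p\in\Gamma,\ p+\xi\in z}w(p).
\]
Let $B_i=\Delta_i\times[-2r,2r]^k$ and $B_i'=\Delta_i'\times[-2r,2r]^k$, with $x''$ measured from the square. There is a smooth positive semidefinite tensor $g_0$ with the following properties.
\begin{enumerate}
\item It is supported within distance $3r/2$ of $\Gamma$ in the maximum norm, and outside $B_1\cup B_2$ it does not depend on $H$.
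\item On $B_i$ and $B_i'$ it equals $(w(x')\mu(x''))^{2/k}|dx''|^2$.
\item $\mathrm{vol}_{g_0}(z)\geq\mathbb E\,N_\xi(z)$ for every $z$.
\end{enumerate}
Indeed, make $r$ so small that the boxes lie over flat parts of $\Gamma$. Over the boxes we let $w$ in the definition of $N_\xi$ be evaluated at the horizontal position of $p+\xi$. The tensor in (2) then gives equality in (3), by the area formula. Elsewhere $\mathbb E\,N_\xi(z)$ is at most a fixed multiple of the Euclidean volume of $z$ near $\Gamma$, so a large multiple of the Euclidean metric suffices. We add these tensors, using cutoff functions.

Next add $K^2|dx'|^2$ times a cutoff function which is supported in the interiors of the $B_i$ and equals $1$ on $\Sigma_i\times[-r,r]^k$. Finally add a very small multiple of the round metric, and call the result $g$. The parameters are chosen in this order: $H$, then $K$, then the small multiple.

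\medskip\noindent{\bf A sweepout of size less than $H+\frac54$.}
Fix $p_i\in\Delta_i$ and $p_i'\in\Delta_i'$. With suitable orientations, the boundaries of the cubes $\{p_i\}\times[-2r,2r]^k$ and $\{p'_i\}\times[-2r,2r]^k$ have the same linking numbers with all $2$-cycles of $\Gamma$. Since $H_1(\Gamma)=0$, Alexander duality shows that they are joined by a chain outside the neighbourhood in (1).

For $p\in\Delta_i$, form a cycle $z_p$ from the cube over $p$, the cylinder $[p,p_i]\times\partial[-2r,2r]^k$, this chain, and the cube over $p_i'$. Before the round metric is added, its volume is $w(p)+1\leq H+1$.

Regard $\Delta_1$ and $\Delta_2$ as disjoint squares in $\R^2$, and let $E$ be the closure of their complement. The cycles $z_p\times\{p\}$ form an $n$-chain $X_i$ in $S^n\times\Delta_i$, which we orient to have degree one over $B_i$. Let $U\simeq S^{n-1}$ be the complement of the interiors of $B_1$ and $B_2$. The cycle $\partial X_1+\partial X_2$ lies in $U\times E$. Its class in $H_{n-1}(U\times E)=H_{n-1}(U)$ is $[\partial B_1]+[\partial B_2]=0$. So it bounds a chain $X_0$ in $U\times E$, which does not depend on $H$ or $K$.

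The cycle $X_1+X_2-X_0$ has degree one over $S^n$. Approximating its projection to $\R^2$ by a generic PL map gives a sweepout. Over the region where $w>2$, its slices are as close as we like to the $z_p$. All other slices have volume bounded independently of $H$ and $K$. For large $H$, the size is therefore less than $H+\frac54$.

\medskip\noindent{\bf No monotone sweepout has size less than $H+\frac54$.}
Suppose that $h:S^n\to\R^2$ is such a sweepout, and fix $\epsilon>0$ small in terms of $H$. Choose a closed cube $J\subset(-r,r)^k$ of nearly full $\mu$-measure. On $\Sigma_i\times J$ we have $g\geq c\,(K^2|dx'|^2+|dx''|^2)$, with $c>0$ independent of $K$.

For large $K$, Lemma \ref{Lem:peak} gives fibres $z_i=h^{-1}(y_i)$ such that, with probability at least $1-\epsilon$, the fibre $z_i$ meets $d_i+\xi$ at a point of weight $H$ for both $i=1,2$. By (3), $y_1\neq y_2$. Also by (3),
\[
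\mathbb E\big(N_\xi(z_1)+N_\xi(z_2)\big)<2H+\tfrac52<(1-\epsilon)(2H+3).
\]
So there is a generic $\xi$ in the above event with $N_\xi(z_1)+N_\xi(z_2)<2H+3$.

The fibre $z_i$ meets the sphere $(b_i\cup d_i)+\xi$ an even number of times, so $N_\xi(z_i)\geq H+1$. Hence $N_\xi(z_i)<H+2$ for both $i$. It follows that $z_i$ meets $\Gamma+\xi$ in exactly two points, one in $d_i+\xi$ and one in $b_i+\xi$.

Thus $h$ maps the torus $T+\xi$ into $\R^2\setminus\{y_1,y_2\}$. The image of $a_i+\xi$ has winding number $\pm1$ about $y_i$, and $0$ about the other point. These two loops generate a copy of $\Z^2$ in the free group $\pi_1(\R^2\setminus\{y_1,y_2\})$, which is impossible.
\end{proof}

When $k\geq3$, the sweepout above can be replaced by a map from $S^n$, sliced by its parallels. By the Hurewicz theorem, the joining chain can be taken to be a homotopy of $(k-1)$-spheres, so that the $z_p$ are maps of $k$-spheres. We use them on the parallels over two disjoint squares. Hopf's theorem then extends this map over the rest of $S^n$, with values in $U$.

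\begin{Prop}
Statement (b) is false whenever $k\leq2$ and $n\geq3$.
\end{Prop}

\begin{proof}
Let $\rho_0:S^n\to\R^n$ be the $(n-3)$-fold suspension of a PL Hopf fibration, with values in the boundary of a convex polytope which contains the ball of radius $2$. It has rank $n-1$ on each $n$-simplex of a smooth triangulation, and it is not null-homotopic in $\R^n\setminus\{0\}$.

Compose $\rho_0$ with a generic linear map to $\R^q$, and let $h$ be a small generic perturbation of the result. The tangent planes of the fibres of $h$ nearly contain $\ker d\rho_0$, so $\rho_0$ has arbitrarily small volume on these fibres. The same holds for a close mollification $\rho$ of $\rho_0$, which satisfies $|\rho|\geq1$. Let $g$ be the pullback of the Euclidean metric by $\rho$, plus a small multiple of the round metric. In this way we obtain metrics with monotone sweepouts of arbitrarily small size.

We claim that, for every diffeomorphism $\varphi$, the image of some parallel has $g$-volume at least a universal positive constant. Suppose that all of these images have small volume. We homotope $\rho\circ\varphi$ in $\R^n\setminus\{0\}$ to a map which is constant on parallels. Such a map factors through the disc $\pi(S^n)$, which is a contradiction.

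If $k=1$, the image of each parallel under $\rho\circ\varphi$ has diameter less than $1$, and we move it linearly to its mean value.

If $k=2$, give each nondegenerate parallel the conformal structure of $\varphi^*g$. Choose round unit metrics in these conformal classes, depending continuously on the parallel \cite{AB}. The Dirichlet energy of $\rho\circ\varphi$ on a parallel is at most twice its area. By the Poincar\'e inequality, the mean square deviation of $\rho\circ\varphi$ from its average over any round disc is then less than $1$. Since $|\rho|\geq1$, none of these averages is zero. Averaging over discs of radius increasing from $0$ to the diameter of the sphere gives the homotopy. It extends continuously to the degenerate parallels, because nearby parallels have images of small diameter.
\end{proof}

These two propositions complete the proof of Theorem \ref{thm:steps}.

\end{document}
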